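\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\jsc}{sc}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}

\title{Equimodular Elliptic Nets: Flexions, Self-Intersections,\\ and the Design Freedom of Flexible $m\times n$ Nets}
\author{Claude}
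\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flexible quadrilateral nets are mechanisms with rigid planar faces. Izmestiev classified the flexible $3\times3$ nets, and we study nets of any size whose $3\times3$ subnets have his equimodular elliptic type. Nurmatov, Rist, Klein, and Michels realized the flat angles of every $3\times3$ net of this type by a flexible polyhedron and tested self-intersections numerically. We decide when an $m\times n$ net with such flat angles can flex, give all its flexions by one formula, and find exactly when its vertices self-intersect. In particular, the flat angles of a $3\times3$ net admit a flexible realization without self-intersections if and only if the period in Izmestiev's closure condition can be chosen real. This condition is algebraic, and it can fail. We then prove that a net with many types of rows and many types of columns has two opposite right angles at every vertex, except on lines of boundedly many types. Such nets exist: we construct embedded flexible nets of every size with free parameters in both directions.
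\end{abstract}

\section{Introduction and prior work}

A net of planar quadrilaterals is flexible if it can change its shape while each face stays rigid. The subject goes back to Bricard~\cite{Bri}, Sauer and Graf~\cite{SG}, and Kokotsakis~\cite{Kok}. Izmestiev~\cite{Izm} classified the flexible $3\times3$ nets through their complexified configuration spaces. For each of his types, this leaves three questions: whether the type is nonempty, whether the flexion is real, and whether it can be free of self-intersections.

Less is known about larger nets. A net with no coplanar adjacent faces is flexible if its $3\times3$ subnets are~\cite[Theorem~5]{INSS}, but fitting the subnets together is difficult. The known families include the T-nets and V-nets of~\cite{SG}, the stitched nets of~\cite{HG,HHO2}, and the translational nets of~\cite{Naw}.

This paper concerns the equimodular elliptic type. Its first examples, some without self-intersections, were given in~\cite{QS}. The main theorem of Nurmatov, Rist, Klein, and Michels~\cite[Theorem~3.4]{GQS} realizes the flat angles of every $3\times3$ net of the type by a flexible polyhedron, with a flexion in radicals. The same paper builds flexible $m\times n$ nets whose flat angles are determined by one vertex and a discrete choice for each row. It leaves three matters open~\cite[Section~7]{GQS}: assembling general subnets of the type, treating self-intersections exactly, and obtaining freedom of design in both directions of the net.

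One would hope that any flat angles whose $3\times3$ subnets have this type belong to a flexible net without self-intersections. Both flexibility and the absence of self-intersections can fail (Proposition~\ref{prop:ex}), and we address the three matters as follows. First, Theorem~\ref{th:flex} gives a necessary and sufficient condition for flexibility, for all $m$ and $n$, and describes every flexion. Second, Theorem~\ref{th:imm} finds all self-intersections at vertices. For $3\times3$ nets, this answers Izmestiev's third question for every choice of flat angles of the type (Corollary~\ref{cor:emb}). Third, Theorem~\ref{th:large} shows that freedom in both directions forces a checkerboard of right angles, and Proposition~\ref{prop:ex} shows that this case occurs.

Several tools are borrowed. The parametrization of a vertex is Izmestiev's~\cite{Izm}; versions with all four fold angles are in~\cite{HHO1}. Writing many dihedral angles as shifts of one elliptic function, and recovering the flat angles from the shifts as in~\eqref{eq:cos}, is Gaifullin's method for cross-polytopes~\cite{Gai}. The propagation over the grid follows~\cite{INSS}, and it was observed in~\cite[Section~7]{GQS} that subnets with matching signs move compatibly.

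Section~\ref{sec:not} fixes the notation, Section~\ref{sec:res} states the results, and Section~\ref{sec:proofs} proves the theorems. Section~\ref{sec:ex} constructs the examples.

\section{Notation}\label{sec:not}

Informally, a flexion of our nets is periodic, and each row and column has a phase, the time at which its edges are least folded. A vertex prescribes the distance between the phases of its row and its column. The net flexes if these distances can be realized on a circle. It can avoid self-intersections at its vertices if they can be realized on the real line. We now give the definitions.

An $m\times n$ \emph{net}, $m,n\ge3$, consists of points $V_{ij}\in\R^3$, $0\le i\le m$, $0\le j\le n$, such that each \emph{face} $F_{ij}=V_{ij}V_{i+1,j}V_{i+1,j+1}V_{i,j+1}$ is a convex quadrilateral. The vertex $V_{ij}$ is \emph{inner} if $0<i<m$ and $0<j<n$. A face with four inner vertices is \emph{central}. The polylines $V_{i0}\dots V_{in}$, $0<i<m$, are the \emph{columns}, the polylines $V_{0j}\dots V_{mj}$, $0<j<n$, are the \emph{rows}, and both are called \emph{lines}.

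A \emph{template} is a list of convex quadrilaterals $F_{ij}$ with matching side lengths. A \emph{position} of it is a net with these faces, up to rigid motion. A position is \emph{flexible} if it starts a continuous path of pairwise non-congruent positions. It is \emph{embedded} if it has no self-intersections. It is \emph{immersed} if, at each inner vertex, the four plane sectors spanned by the faces meet only in the vertex and their common sides.

An edge $h$ of a line has a \emph{fold angle} $\varphi_h\in\R/2\pi\Z$, which is $0$ when its faces are unfolded and is positive for a valley fold. We put $w_h=\tan(\varphi_h/2)\in\R\cup\{\infty\}$; this is $\cot(\theta/2)$ in~\cite{GQS}. Since the grid is a disc, positions correspond to systems of fold angles that close up at each inner vertex.

A \emph{corner} is an inner vertex together with a face at it. Let $\delta$ be its flat angle and $h,h'$ its edges. Let $\alpha$ and $\gamma$ be the flat angles across $h$ and $h'$, and $\beta$ the opposite one. The positions of the four faces at the vertex correspond to the real solutions $(w,w')=(w_h,w_{h'})$ of Bricard's equation
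\begin{equation}\label{eq:bri}
c_{22}w^2w'^2+c_{20}w^2+c_{02}w'^2-2ww'\sin\alpha\sin\gamma+c_{00}=0,
\end{equation}
where $2c_{22}$, $2c_{20}$, $2c_{02}$, $2c_{00}$ equal $\cos\beta$ minus the cosine of $\alpha+\gamma-\delta$, $\gamma+\delta-\alpha$, $\alpha+\delta-\gamma$, $\alpha+\gamma+\delta$, respectively. Put $\sigma=(\alpha+\beta+\gamma+\delta)/2$, $\varepsilon=\sgn\sin\sigma$, $\bar\alpha=\sigma-\alpha$, and so on, and
\[
M=\frac{\sin\alpha\sin\beta\sin\gamma\sin\delta}{\sin\bar\alpha\sin\bar\beta\sin\bar\gamma\sin\bar\delta},\qquad
r_h=\frac{\sin\alpha\sin\delta}{\sin\bar\alpha\sin\bar\delta},\qquad
f=\frac{\sin\alpha\sin\gamma}{\sin\bar\alpha\sin\bar\gamma}.
\]
We call $M$ the \emph{modulus} of the vertex and $r_h$ the \emph{amplitude} of $h$, and put $p_h=\sqrt{r_h-1}\in\R_{>0}\cup\ii\R_{>0}$. The vertex is \emph{elliptic} if $\alpha\pm\beta\pm\gamma\pm\delta\notin2\pi\Z$ for all signs and $M>0$. Then $M\ne1$, $r_h>0$, and $(r_h-1)(r_h-M)>0$, see~\cite[Lemmas~2 and~4]{QS}. The amplitudes of opposite edges have product $M$, so exactly one of them exceeds~$1$.

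A template is \emph{equimodular} if its inner vertices are elliptic with the same modulus $M$, and each edge between inner vertices gets the same amplitude from both ends.

Unless stated otherwise, $\sn,\cn,\dn$ have the parameter (squared modulus) $u=1-M$, which may be negative. Let $\Lambda'=2K\Z+2\ii L\Z$, with $K,L>0$, be the period lattice of $\sn^2$. The period lattice of $\sn$ is $\Lambda=4K\Z+2\ii L\Z$ if $M<1$, and $\Lambda=4K\Z+(2K+2\ii L)\Z$ if $M>1$. We have
\begin{equation}\label{eq:sn}
\sn z=\sn z'\iff z'\equiv z\ \text{ or }\ z'\equiv 2K-z\pmod\Lambda .
\end{equation}
For real $s$, put
\[
N(s)=\sn(K+\ii s)=\nd(s\,|\,M),\qquad S(s)=-\ii\sn(\ii s)=\jsc(s\,|\,M).
\]
The function $N$ is even, $S$ is odd, and the shift by $2L$ multiplies both by $\sgn(1-M)$. On $[0,L]$, they increase from $1$ and $0$, respectively, and exactly one of them becomes infinite, at $s=L$. Hence $NS$ has the sign of $\sin(\pi s/L)$ for $s\notin L\Z$. See~\cite{WW} for the standard facts on elliptic functions.

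The \emph{phase shift} $t$ of a corner is defined by $\dn t=\sqrt f$, $0<\Im t<L$, and the following rule modulo $4K$. If $\varepsilon=1$, then $\Re t$ is $0$, $K$, or $2K$ according as two, one, or none of $r_h,r_{h'}$ exceed $1$; if $\varepsilon=-1$, we add $2K$. By~\cite[Theorem~2.7]{Izm}, see also~\cite[Lemma~4.8]{GQS}, the complex solutions of~\eqref{eq:bri} form the irreducible curve
\begin{equation}\label{eq:par}
(w,w')=\bigl(p_h\sn z,\ p_{h'}\sn(z+t)\bigr),\qquad z\in\C/\Lambda .
\end{equation}
For $M>1$, these papers use $\cn$ with parameter $1-1/M$. The two forms differ by an affine change of $z$, which multiplies $t$, $K$, $L$, and $\Lambda$ by $\sqrt M$. The four corners at $V_{ij}$ have the same $\Im t$ (Lemma~\ref{lem:vertex}), which we denote by $\tau_{ij}$.

An equimodular $3\times3$ template has \emph{equimodular elliptic type} if the phase shifts $t_1,\dots,t_4$ of its central face, in cyclic order, satisfy $\sum e_it_i\in\Lambda$ for some signs $e_i$. For an equimodular $m\times n$ template, we call signs $e_{ij}=\pm1$ at the inner vertices \emph{coherent} if
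\begin{equation}\label{eq:coh}
\sum_{V_{ij}\in F}e_{ij}\,t(V_{ij},F)\in\Lambda\qquad\text{for every central face }F,
\end{equation}
where $t(V_{ij},F)$ is the phase shift of the corner of $F$ at $V_{ij}$.

\section{Main results}\label{sec:res}

\begin{theorem}\label{th:flex}
An equimodular $m\times n$ template has a flexible position if and only if it admits coherent signs. Coherent signs determine \emph{phases} $a_i,b_j\in\R/2L\Z$ of the columns and rows, up to a common shift, by
\begin{equation}\label{eq:phase}
a_i-b_j\equiv(-1)^{i+j}e_{ij}\,\tau_{ij}\pmod{2L}.
\end{equation}
They also determine a periodic motion through flexible positions, defined for all $s\in\R$ by
\begin{equation}\label{eq:flex}
w_h(s)=\begin{cases}\pm\sqrt{r_h-1}\;\nd(s-c\,|\,M),&r_h>1,\\[2pt]
\pm\sqrt{1-r_h}\;\jsc(s-c\,|\,M),&r_h<1,\end{cases}
\end{equation}
where $c$ is the phase of the line containing $h$. The signs $\pm$ are fixed, up to a mirror reflection, by the rule of Lemma~\ref{lem:vertex}. Every flexible position occurs in a motion of this form.
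\end{theorem}

We call these motions the \emph{standard flexions}. The existence statement of~\cite[Theorem~3.4]{GQS} is the case $m=n=3$. Formula~\eqref{eq:flex} covers all edges and excludes no value of the parameter.

\begin{theorem}\label{th:imm}
In a standard flexion, the vertex $V_{ij}$ self-intersects at time $s$ if and only if $s-L$ lies on the shorter closed arc between $a_i$ and $b_j$ in $\R/2L\Z$. The flexion contains an immersed position if and only if all the sums in~\eqref{eq:coh} are real. In that case, the phases lift to real numbers for which~\eqref{eq:phase} is an equality, and the immersed positions are those with
\begin{equation}\label{eq:int}
c_{\max}-L<s<c_{\min}+L\pmod{2L},
\end{equation}
where $c_{\max}$ and $c_{\min}$ are the largest and smallest phases.
\end{theorem}

For example, the sums are real for the nets of~\cite[Proposition~5.6]{GQS}, by the first step of its proof. So each of these nets has an interval of immersed positions.

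\begin{corollary}\label{cor:emb}
Consider the flat angles of an equimodular $3\times3$ template. Let $t_i,f_i,\varepsilon_i$ belong to the corners of its central face, and put $\chi=\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4\sgn((f_1-1)(f_3-1))$. The following are equivalent:
\begin{itemize}
\item[(i)] they are the flat angles of an embedded flexible $3\times3$ net;
\item[(ii)] $\sum e_it_i\in4K\Z$ for some signs $e_i$;
\item[(iii)] for one of the two signs,
\[
\pm M\sqrt{\textstyle\prod(f_i-1)}+(1-M)\sqrt{\textstyle\prod f_i}-\chi\sqrt{\textstyle\prod(f_i-M)}=M(1-M).
\]
\end{itemize}
\end{corollary}

Along a line, the amplitudes alternate between two values $r$ and $M/r$. The \emph{type} of a line in a standard flexion consists of its phase and the pair $\{r,M/r\}$. By~\eqref{eq:flex}, it determines the fold angles of the line up to sign and order.

\begin{theorem}\label{th:large}
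There is an absolute constant $C$ with the following property. If a standard flexion has more than $C$ types of rows and more than $C$ types of columns, then $M<1$, and all but at most $C$ types have the amplitudes $1\pm\sqrt{1-M}$. Wherever two lines with these amplitudes cross, two opposite flat angles are right angles.
\end{theorem}

The next statement shows that both obstructions occur, and that the case allowed by Theorem~\ref{th:large} is not empty.

\begin{proposition}\label{prop:ex}
\begin{itemize}
\item[(a)] There is a $3\times3$ template of equimodular elliptic type none of whose flexible positions is immersed.
\item[(b)] There is a $4\times3$ template whose two $3\times3$ subtemplates have equimodular elliptic type, but which has no flexible position.
\item[(c)] For all $m,n\ge3$, there is a family of embedded flexible equimodular $m\times n$ nets in which the phases of $\lfloor m/2\rfloor$ columns and $\lfloor n/2\rfloor$ rows vary independently.
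\item[(d)] For all $m,n\ge3$, there is an embedded flexible equimodular $m\times n$ net whose central faces are inscribed in circles and whose lines have pairwise different phases.
\end{itemize}
\end{proposition}

\section{Proofs}\label{sec:proofs}

Theorems~\ref{th:flex} and~\ref{th:imm} rest on Lemmas~\ref{lem:vertex} and~\ref{lem:cross}, which concern one vertex. Theorem~\ref{th:large} rests on Lemmas~\ref{lem:cos}--\ref{lem:pull}.

For an edge $h$, let $\cF_h$ be the set of functions of the form~\eqref{eq:flex}. These are the functions $s\mapsto p_h\sn(z+\ii s)$ with $\Re z\in K+2K\Z$ if $r_h>1$ and $\Re z\in2K\Z$ if $r_h<1$. We call $z\in\C/\Lambda$ the \emph{argument} of the function. Its phase is $c\equiv-\Im z\pmod{2L}$.

\begin{lemma}\label{lem:vertex}
The four corners at an elliptic vertex have the same $\tau=\Im t$. Let $a,b\in\R$ with $|a-b|=\tau$. Use~\eqref{eq:flex} with $c=a$ on the column edges and $c=b$ on the row edges. Choose the signs so that, for $s$ strictly between $a$ and $b$, the product of two values $w_h(s)$ is positive for opposite edges and has the sign $\varepsilon$ for adjacent edges. We call the two resulting quadruples \emph{standard motions} of the vertex. Then:
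\begin{itemize}
\item[(i)] they consist of positions of the vertex and together contain all its positions;
\item[(ii)] at each corner, the argument of the row edge minus that of the column edge is $\sgn(a-b)\,t$.
\end{itemize}
\end{lemma}

\begin{proof}
First, we find the real points of~\eqref{eq:par}. The value $\sn^2z$ is real or infinite only if $\Re z\in K\Z$ or $\Im z\in L\Z$. Since $\Im t\notin L\Z$, one of $z$ and $z+t$ has imaginary part outside $L\Z$. At a real point, its real part therefore lies in $K\Z$. There $\sn$ is finite and nonzero; it is real on odd multiples of $K$ and imaginary on even ones. Also, $\Re t/K$ is odd exactly when $p_h/p_{h'}$ is imaginary. Hence the real solutions of~\eqref{eq:bri} are the values of the pairs in $\cF_h\times\cF_{h'}$ whose arguments differ by $t$. By~\eqref{eq:sn}, the same holds with $-t$.

Second, number the edges cyclically so that $r_1,r_2>1$. By symmetry, we may assume that the edge $1$ lies in the column. Let $\tau$ belong to the corner $12$. By the first step, the positions of the vertex are given by
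\[
(w_1,w_2)=\pm\bigl(p_1N(s-a),\ \varepsilon p_2N(s-b)\bigr),\qquad s\in\R,
\]
for either sign of $a-b$. Fix one of the two motions. By~\eqref{eq:par} and~\eqref{eq:sn}, each value $w_3(s)$ is the value of one of the two functions in $\cF_3$ whose arguments differ from that of $w_2$ by $\pm t_{23}$. Since $w_3$ is analytic, it equals one of these functions. Let $a'$ be its phase, lifted so that $|a'-b|=\Im t_{23}$.

Let $g_1,\dots,g_4$ be the unit vectors along the edges. Computing $g_2\cdot g_4$ by the spherical law of cosines in two ways shows that $\cos\varphi_3$ is an increasing affine function of $\cos\varphi_1$. So $|w_1|$ and $|w_3|$ are minimal at the same times, and $a'\equiv a\pmod{2L}$. As $|a'-a|<2L$, we get $a'=a$ and $\Im t_{23}=\tau$. In the same way, $w_4\in\cF_4$ has phase $b$, and at every corner the arguments differ by $\pm t$. Comparing imaginary parts gives $\Im t=\tau$ and~(ii).

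Third, we check the signs. The determinant $D_i=\det(g_{i-1},g_i,g_{i+1})$ has the sign of $\sin\varphi_i$, for a suitable cyclic direction. At $s=a$, we have $\varphi_3=0$, so $g_2\times g_3$ and $g_3\times g_4$ are positively proportional. Hence $D_2$ and $D_4$, which are nonzero at this time, have the same sign, and $w_2w_4>0$. Likewise $w_1w_3>0$ at $s=b$. None of the $w_i$ changes sign strictly between $a$ and $b$, and $w_1w_2$ has the sign $\varepsilon$ there. This is the stated rule, and (i) follows.
\end{proof}

\begin{lemma}\label{lem:cross}
In a standard motion, the vertex self-intersects exactly when $s-L$ lies, modulo $2L$, in the closed interval between $a$ and $b$.
\end{lemma}

\begin{proof}
Assume $a<b$; the other case follows by reversing time. If $s\equiv a+L$ or $s\equiv b+L$, some $w_i$ is infinite, so two faces overlap. If $s\equiv a$ or $s\equiv b$, two adjacent sectors form a plane angle smaller than $2\pi$, and the remaining edge leaves their plane. Then there is no self-intersection.

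At all other times, every $D_i$ is nonzero, so adjacent sectors meet only along their common side. The only linear relation between the edges is
\[
D_3g_1-D_4g_2+D_1g_3-D_2g_4=0 .
\]
Two opposite sectors share a ray exactly when two cyclically consecutive coefficients are positive and the other two negative. This means $w_1w_3<0$ and $w_2w_4<0$. By the sign rule, these products have the signs of $\sin(\pi(s-a)/L)$ and $\sin(\pi(b-s)/L)$, respectively. Both are negative exactly for $s\in(a+L,b+L)$ modulo $2L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flex}]
Given signs $e_{ij}$, we use at $V_{ij}$ the standard motions with $\sgn(a-b)=(-1)^{i+j}e_{ij}$. Such a motion is determined by its function on any one edge $h$, and every element of $\cF_h$ occurs. So these motions identify the sets $\cF_h$ of the four edges. Going around a central face, we pass alternately from a column to a row and back. By Lemma~\ref{lem:vertex}(ii), this adds to the argument the sum in~\eqref{eq:coh} or its negative. Thus the identifications are consistent around every central face if and only if the signs are coherent.

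Assume that they are. The central faces generate all cycles in the grid of inner vertices. Hence a function on one edge extends uniquely to functions on all edges that form a standard motion at every vertex. This gives~\eqref{eq:phase} and~\eqref{eq:flex}. Each $|w_h|$ is strictly monotone on a right neighbourhood of any time, so all these positions are flexible.

Conversely, consider any position, a time $s_0$, and a spanning tree of the grid of inner vertices. At each vertex, choose a standard motion that passes through the given position at time $s_0$. By~\eqref{eq:sn}, two functions in $\cF_h$ that agree at $s_0$ are equal or differ by the reversal $s\mapsto2s_0-s$. Reversal preserves the class of standard motions. So we can make the motions agree identically on the edges of the tree.

Up to a shift of time, there are finitely many collections of motions that agree on the tree. If a collection also agrees on the other edges, it is a standard flexion. Otherwise, by analyticity, it gives a position of the template for only finitely many $s$ modulo $4L$. Thus all but finitely many positions lie in the union of the standard flexions, which is compact. A flexible position is a limit of other positions, so it lies in this union.
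\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:imm}]
The first claim is Lemma~\ref{lem:cross}. The four arcs of a central face form a loop in $\R/2L\Z$, whose total displacement is, up to sign, the imaginary part of the sum in~\eqref{eq:coh}. If this is nonzero, the loop covers the circle, and no position is immersed.

If all the sums are real, the numbers $(-1)^{i+j}e_{ij}\tau_{ij}$ are differences $a_i-b_j$ of real numbers. The union of the intervals between $a_i$ and $b_j$ is $[c_{\min},c_{\max}]$. Every row crosses every column and $\tau_{ij}<L$, so $c_{\max}-c_{\min}<2L$. Hence the immersed positions form the nonempty interval~\eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:emb}]
Since $\Lambda\cap\R=4K\Z$, Theorems~\ref{th:flex} and~\ref{th:imm} show that (i) implies~(ii). Assume (ii). Keep the central face and make the eight edges leaving it short, with parallelograms as corner faces. All faces are then convex. Two faces without a common inner vertex stay close to disjoint sides or vertices of the central face, so they are disjoint. Two faces with a common inner vertex lie in their sectors at this vertex, so in an immersed position they meet only in their common edge or vertex. Thus the net is embedded on the whole interval~\eqref{eq:int}, which gives~(i).

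For (iii), we pass to the normalization of~\cite{GQS}, with $k^2=1-k'^2$, $k'^2=\min(M,1/M)$, and $\dn^2t_i=f_i^{\,\sgn(1-M)}$. As $|\Im\sum e_it_i|<4K'$, condition (ii) says that $\sum e_it_i\in4K\Z+4\ii K'\Z$ for some signs. By~\cite[Lemma~4.4]{GQS}, this holds if and only if, for one of the two signs,
\[
k'^2\pm k^2k'^2\textstyle\prod\sn t_i+k^2\prod\cn t_i-\prod\dn t_i=0 .
\]
The proof of~\cite[Lemma~4.7]{GQS} shows that $k^4\prod\sn t_i=\chi\sqrt{\prod(\dn^2t_i-1)}$ and $k^4\prod\cn t_i=\chi\sqrt{\prod(\dn^2t_i-k'^2)}$. Substituting gives (iii), which is the case $\zeta_2=1$ of~\cite[Proposition~3.2]{GQS}.
\end{proof}

We turn to Theorem~\ref{th:large}. The idea is that the flat angles of a face can sum to $2\pi$ along a whole family of rows only if their branch points cancel in pairs. The \emph{data} of an edge in a standard flexion are $(z,U)$, where $z$ is its argument and $p_h\sn U=\ii$. Let $\vartheta$ be the Weierstrass sigma function of $\Lambda'$, which has simple zeros exactly on $\Lambda'$.

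\begin{lemma}\label{lem:cos}
Let the edges of a corner have the data $(z,U)$ and $(z',U')$, and put $t=z'-z$, $p=\ii/\sn U$, $p'=\ii/\sn U'$. Then the cosine of its flat angle is
\begin{equation}\label{eq:cos}
c=-\frac{p^2+p'^2+(u+p^2p'^2)\sn^2t}{2pp'\cn t\dn t}.
\end{equation}
As functions of $(t,U,U')\in\C^3$,
\begin{equation}\label{eq:heron}
1-c^2=H^2\prod_{\pm,\pm}\vartheta(t\pm U\pm U'),
\end{equation}
where $H$ is meromorphic. At the data of a corner, $H$ and the four factors are holomorphic and nonzero.
\end{lemma}

\begin{proof}
By the addition theorem, $x=\sn\zeta$ and $y=\sn(\zeta+t)$ satisfy
\begin{equation}\label{eq:euler}
x^2+y^2-2xy\cn t\dn t-(1+ux^2y^2)\sn^2t=0 .
\end{equation}
With $x=w/p$ and $y=w'/p'$, this equation is proportional to~\eqref{eq:bri}. Since $c_{22}-c_{20}-c_{02}+c_{00}=2\sin\alpha\sin\gamma\cos\delta$, we get~\eqref{eq:cos}.

Put $A=\sn U$ and $B=\sn U'$. Then $4A^2B^2\cn^2t\dn^2t\,(c^2-1)$ is a quadratic polynomial in $\sn^2t$ with leading coefficient $(1-uA^2B^2)^2$. By~\eqref{eq:euler}, its roots are $\sn^2(U\pm U')$. The function $\sn^{-2}$ differs from the Weierstrass function of $\Lambda'$ by a constant, so
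\[
\sn^2t-\sn^2v=\sn^2t\,\sn^2v\;\frac{\vartheta(t+v)\,\vartheta(t-v)}{\vartheta^2(t)\,\vartheta^2(v)} .
\]
This gives~\eqref{eq:heron}. At a corner, $c$ is holomorphic and $c^2\ne1$. If a factor $\vartheta$ vanished there, \eqref{eq:euler} would give $c^2=1$. The last claim follows.
\end{proof}

\begin{lemma}\label{lem:face}
Put $Q=1-\frac12\sum_{v=1}^4c_v^2+c_1c_2c_3c_4$ and $P=\prod_{v=1}^4(1-c_v^2)-Q^2$. The cosines of the angles of a face satisfy $P=0$. If meromorphic functions $c_v$ of one variable satisfy $P=0$, then the sum of the orders of their poles at any point is even.
\end{lemma}

\begin{proof}
If $s_v^2=1-c_v^2$, then $(s_1s_2-s_3s_4)^2-(c_1c_2-c_3c_4)^2=2(Q-s_1s_2s_3s_4)$. So $P=0$ if and only if $c_1c_2-s_1s_2=c_3c_4-s_3s_4$ for some choice of the roots $s_v$. This holds for angles with sum $2\pi$. With $\zeta_v=c_v+\ii s_v$, it says that $\zeta_1\zeta_2=(\zeta_3\zeta_4)^{\pm1}$. As $\zeta_v+\zeta_v^{-1}=2c_v$, the order of $\zeta_v$ at a point is plus or minus the order of the pole of $c_v$.
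\end{proof}

Let $E=\C/\Lambda'$, embedded as a plane cubic. From now on, \emph{bounded} means bounded by an absolute constant, and \emph{many} means more than the finitely many such bounds that occur. The constant $C$ is chosen last.

\begin{lemma}\label{lem:pull}
Let $W$ be a compact Riemann surface of bounded genus, and $\cY$ a set of one to four nonconstant holomorphic maps $W\to E$ of bounded degree. For $x\in E$, put $\Phi(x)=\sum_{y\in\cY}y^*x$, a divisor on $W$ with coefficients modulo~$2$. For a pair $X=\{x,x'\}$ of distinct points, put $\Phi(X)=\Phi(x)+\Phi(x')$.
\begin{itemize}
\item[(i)] Each divisor equals $\Phi(x)$ for boundedly many points $x$. Each nonzero divisor equals $\Phi(X)$ for boundedly many pairs $X$.
\item[(ii)] All but boundedly many pairs with $\Phi(X)=0$ have the form $\{y(\omega),y'(\omega)\}$ with $\omega\in W$ and $y,y'\in\cY$.
\item[(iii)] If $|\cY|\le2$ and many pairs have $\Phi(X)=0$, then $\cY=\{y,\iota\circ y\}$ for a holomorphic involution $\iota\neq\mathrm{id}$ of $E$. All but boundedly many of these pairs have the form $\{x,\iota x\}$.
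\end{itemize}
\end{lemma}

\begin{proof}
Call $x$ \emph{ordinary} if no map in $\cY$ is ramified over $x$ and no two of them take the value $x$ at the same point. All but boundedly many points are ordinary. The support of $\Phi(x)$ lies in the set of $\omega$ with $x\in\cY(\omega)$. For ordinary $x$, it equals this set and is nonempty. A point of $W$ thus lies in the support of $\Phi(x)$ for at most four $x$, and the first half of (i) follows. If $\Phi(X)$ is a given nonzero divisor, a fixed point of its support lies in the support of $\Phi(x)$ for some $x\in X$. This leaves four choices for $x$, and then boundedly many for $x'$.

If $\Phi(X)=0$ and $x\in X$ is ordinary, then $x\in\cY(\omega)$ implies $x'\in\cY(\omega)$. This proves (ii). In (iii), it shows that $\cY=\{y,y'\}$ and that the curve $(y,y')(W)\cup(y',y)(W)\subset E\times E$ has just one point over $x$. For all but boundedly many $x$, the number of such points is the degree of the projection. So the degree is one, and the curve, being symmetric, is the graph of an involution.
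\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
\emph{Step 1: chords.} Changing $z$ or $U$ by an element of $\Lambda'$, or the sign of $U$, changes the two cosines at an edge of a face by a common sign, and so preserves $P$. We therefore regard data as points of $E^2$, with $U$ defined up to sign. Passing to the next edge of a line adds $\kappa=(K,K)$ to the data. Indeed, the phase is kept, and $\sn^2(U+K)=r/(r-M)=1/(1-M/r)$. So the \emph{chord} $\{z+U,z-U\}\subset E$ depends only on the line.

An edge with $r>1$ and phase $a$ has the data $(K-\ii a,\ii\lambda)$, where $\lambda\in(0,L)$ and $S(\lambda)=(r-1)^{-1/2}$. Hence the endpoints of a chord are distinct and have an imaginary difference. A type determines its chord, and a chord comes from at most two types and eight data. So there are many column chords and many row chords. We call a chord a \emph{diameter} if $2U=\ii L$, that is, $\lambda=L/2$. By the half-argument formulas, its amplitudes are then
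\begin{equation}\label{eq:diam}
1\pm\sqrt{1-M}\quad\text{if }M<1,\qquad M\pm\sqrt{M^2-M}\quad\text{if }M>1 .
\end{equation}
Let $X_i$ and $Y_j$ be the chords of the columns and rows. Choose $\xi_i,\eta_j\in E^2$ so that the left and bottom edges of $F_{ij}$ have the data $\xi_i+j\kappa$ and $\eta_j+i\kappa$.

\emph{Step 2: test curves.} Fix the parity of $j$. For $(\eta,\eta')\in E^4$, let $P_i(\eta,\eta')$ be the value of $P$ on the four cosines~\eqref{eq:cos} formed by $\xi_i+j\kappa$, $\xi_{i+1}+j\kappa$ with $\eta+i\kappa$, $\eta'+i\kappa$. This is a meromorphic function of bounded degree. It is regular and vanishes at the \emph{actual pairs} $(\eta_j,\eta_{j+1})$ of the given parity. Let $Z\subset E^4$ be the intersection of the zero sets of all $P_i$. By B\'ezout's inequality, its irreducible components have bounded number and degree, however many $i$ there are.

Any two points of a component lie on an irreducible curve of bounded degree in it: cut by generic quadrics through the two points and apply Bertini's theorem. A \emph{test curve} is the normalization $W$ of such a curve through an actual pair. The endpoints of the two row chords give four maps $W\to E$. Let $\cY$ consist of the nonconstant maps that occur an odd number of times among them, and define $\Phi$ as in Lemma~\ref{lem:pull}.

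Regard chords as divisors on $E$ modulo $2$, and put $\Delta_j=Y_j+Y_{j+1}$. There are many different $\Delta_j$, since otherwise their span would contain boundedly many $Y_j+Y_1$. So some test curve passes through two actual pairs with different $\Delta_j$. For this curve, $\cY\ne\emptyset$.

On any test curve, $\prod(1-c_v^2)=Q^2$ has an even divisor. By Lemma~\ref{lem:cos}, no factor in~\eqref{eq:heron} is identically zero or infinite on $W$, and this divisor equals $\Phi(X_i)+\Phi(X_{i+1})$ modulo~$2$. So $\Phi(X_i)$ does not depend on $i$. As there are many column chords, Lemma~\ref{lem:pull}(i) gives
\begin{equation}\label{eq:zero}
\Phi(X_i)=0\qquad\text{for all $i$ and all test curves.}
\end{equation}

\emph{Step 3: almost all chords are diameters.} Apply Lemma~\ref{lem:pull}(ii) to a test curve with $\cY\ne\emptyset$. It shows that many column chords lie on one irreducible curve of bounded degree in $E\times E$. Let $R$ be its normalization. Its coordinate maps $x^\pm\colon R\to E$ are distinct and nonconstant. Put $\Psi(y)=(x^+)^*y+(x^-)^*y$ modulo~$2$.

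Let $W$ be any test curve. On $R\times W$, consider the divisor $\sum_{\pm}\sum_{y\in\cY}(x^\pm-y)^*(0)$, which contains no fibre of either projection. By~\eqref{eq:zero}, its restriction to $\{\rho\}\times W$ is even for many $\rho$. If it had components of odd multiplicity, their union would meet all but boundedly many of these fibres transversally and in a nonempty set. So the divisor is even. Restricting it to $R\times\{\omega\}$ gives $\sum_{y\in\cY}\Psi(y(\omega))=0$ for all $\omega\in W$. Hence the sum of $\Psi$ over the four endpoints of the row chords is constant along $W$.

Consequently $\Psi(Y_j)+\Psi(Y_{j+1})$ depends only on the parity of $j$ and on the component of $Z$ containing $(\eta_j,\eta_{j+1})$. These sums span a space of bounded dimension over $\mathbb{F}_2$, so $\Psi(Y_j)$ takes boundedly many values. By Lemma~\ref{lem:pull}(i) and~(iii), applied to $R$, there is an involution $\iota$ such that $x^-=\iota\circ x^+$ and all but boundedly many row chords have the form $\{y,\iota y\}$.

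An involution of $E$ is a reflection $x\mapsto x_0-x$ or a translation by a point of order two. In the first case, some column and some row would have $2z=2z'=x_0$. Then $2t\in\Lambda'$ at their crossing, contrary to $0<\Im t<L$. So $\iota$ is a translation, and by Step~1 it is the translation by $\ii L$. Thus all but boundedly many row chords are diameters. By symmetry, the same holds for the column chords.

\emph{Step 4: $M<1$.} Assume $M>1$. At $\cn t=0$ and at $\dn t=0$, the numerator in~\eqref{eq:cos} equals
\[
rr'-M\qquad\text{and}\qquad\bigl((r-M)(r'-M)+M-M^2\bigr)/u,
\]
respectively, where $r,r'$ are the two amplitudes. So, for two diameters, \eqref{eq:diam} shows that $c$ has exactly one pole in $t$ modulo $\Lambda'$, and it is simple. It lies at $t=K$ if $r=r'$ and at $t=\ii L$ otherwise. For the data of a diameter, put $\pi(z,U)=z$ if $U=\pm\ii L/2$, and $\pi(z,U)=z+K+\ii L$ if $U=K\pm\ii L/2$. Then the chord is $\{\pi\pm\ii L/2\}$, adding $\kappa$ adds $\ii L$ to $\pi$, and the pole lies at $\pi'-\pi=K$.

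By Step~3, the actual pairs lie in boundedly many products whose factors are points or curves $E\times\{U\}$ with $2U=\ii L$. Intersect $Z$ with these products and argue as in Step~2. This gives a test curve with $\cY\ne\emptyset$ on which each of $\eta,\eta'$ is constant or moves among diameters. The nonconstant maps among $\pi(\eta),\pi(\eta')$ are then one or two distinct maps $W\to E$. Let $\Theta$ be the corresponding sum of pullbacks modulo $2$.

If $X_i$ and $X_{i+1}$ are diameters, then Lemma~\ref{lem:face} gives
\[
\Theta(\pi(\xi_i)+\nu)=\Theta(\pi(\xi_{i+1})+\nu),\qquad \nu=K+(i+j)\,\ii L .
\]
Let $\Gamma$ be generated by the translations of order two and the involution of Lemma~\ref{lem:pull}(iii) for $\Theta$, if there is one. These maps commute, so $|\Gamma|\le8$. By that lemma, $X_{i+1}\in\Gamma X_i$, apart from boundedly many pairs of chords. If only $X_{i+1}$ is a diameter, then $\Theta(\pi(\xi_{i+1})+\nu)$ is determined by the poles of the two cosines involving $\xi_i$. There are boundedly many such $\xi_i$, and so, by Lemma~\ref{lem:pull}(i), boundedly many such $X_{i+1}$. In all cases, $X_{i+1}$ lies in $\Gamma X_i$ or in a fixed bounded set. Hence there are boundedly many column chords, a contradiction.

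Finally, let two lines with the amplitudes $1\pm\sqrt u$ cross. At two opposite corners, $\{p^2,p'^2\}=\{\sqrt u,-\sqrt u\}$, and~\eqref{eq:cos} gives $c=0$.
\end{proof}

\section{Flexible $m\times n$ nets}\label{sec:ex}

In this section, we build nets from vertices with two opposite right angles and prove Proposition~\ref{prop:ex}.

\subsection{Construction}

Fix $k\in(0,1)$ and put $M=1-k^2$. For $\delta\in(0,\pi)$, let $\beta$ be the acute angle with
\[
(1+k)\sin\beta=(1-k)\sin\delta ,
\]
and consider the vertex with the flat angles $(\pi/2,\beta,\pi/2,\delta)$. Since $\beta<\min(\delta,\pi-\delta)$, it is elliptic with $\varepsilon=1$. We have $\bar\alpha=\bar\gamma=(\delta+\beta)/2$ and $\sin\bar\beta=\sin\bar\delta=\cos((\delta-\beta)/2)$. So its modulus is $4\sin\beta\sin\delta/(\sin\beta+\sin\delta)^2=M$. Its amplitudes are $1+k$ on the edges of $\delta$ and $1-k$ on those of $\beta$. The equation $\dn(\ii\tau)=\sqrt f$ at the corner $\delta$ gives
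\begin{equation}\label{eq:tau}
\cd(\tau\,|\,M)=\sin\frac{\delta+\beta}2,\qquad\text{and hence}\qquad\sn(\tau\,|\,M)=\cos\frac{\delta-\beta}2 .
\end{equation}
As $\delta$ increases, $\delta+\beta$ increases from $0$ to $\pi$, so each $\tau\in(0,L)$ occurs once. Since $\cd(L-\tau\,|\,M)=\sn(\tau\,|\,M)$, replacing $\tau$ by $L-\tau$ replaces $\delta$ by $\pi-\delta$ and keeps $\beta$. Denote this vertex by $v(\tau,1)$. Let $v(\tau,-1)$ be the vertex with the supplementary flat angles. It has the same modulus, amplitudes, and $\tau$, and $\varepsilon=-1$.

Place $v(\tau_{ij},\varepsilon_{ij})$ at $V_{ij}$ so that the corners $\delta$ lie in the faces $F_{ij}$ with $i,j$ even, and the corners $\beta$ in those with $i,j$ odd. We call these $\delta$-faces and $\beta$-faces. The other central faces are rectangles, and the amplitudes match. Modulo $4K$, the real part of $t$ is $(1-\varepsilon)K$, $(1+\varepsilon)K$, and $\varepsilon K$ at the corners $\delta$, $\beta$, and $\pi/2$, respectively. So condition~\eqref{eq:coh} for a face reads
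\begin{equation}\label{eq:check}
\sum e_{ij}\tau_{ij}\in2L\Z\qquad\text{and}\qquad
\begin{cases}\prod\varepsilon_{ij}=1&\text{for a $\delta$-face or a $\beta$-face},\\
\prod e_{ij}\varepsilon_{ij}=1&\text{for a rectangle}.\end{cases}
\end{equation}

\subsection{Examples}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
In (a) and (b), we shift the checkerboard as needed and complete the central faces to a template by short outer edges.

(a) Take a rectangle with $\varepsilon=1$ at all vertices and $\tau=\frac25L,\frac25L,\frac25L,\frac45L$. By~\eqref{eq:check}, the number of negative signs must be even. Two negative signs give the sum $\pm\frac25L$, so the coherent signs are $\pm(1,1,1,1)$. For these, the sum in~\eqref{eq:coh} has imaginary part $\pm2L$. By Theorems~\ref{th:flex} and~\ref{th:imm}, the template is flexible, but no flexible position is immersed.

(b) Let a rectangle and a $\delta$-face share an edge with the vertices $v(L/2,1)$ and $v(L/2,-1)$. Give the $\delta$-face the further vertices $v(L/4,\pm1)$, so that it is a trapezoid. Give the rectangle the further vertices $v(L/3,1)$ and $v(2L/3,-1)$. For the trapezoid, \eqref{eq:check} is solvable, but only with opposite signs at the shared vertices. For the rectangle, it is solvable, but only with equal signs there. So there are no coherent signs, and Theorem~\ref{th:flex} applies.

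For (c) and (d), fix real numbers $a_i'$ and $b_j$, and let $k\to0$, so that $L=\log(4/k)+o(1)$. Put
\[
a_i=L/2+a_i',\qquad\tau_{ij}=a_i-b_j,\qquad e_{ij}=(-1)^{i+j}.
\]
For small $k$, all $\tau_{ij}$ lie in $(0,L)$. If $\varepsilon_{ij}$ is a function of $i$ times a function of $j$, then~\eqref{eq:check} holds for all faces, with the phases $a_i,b_j$. It remains to make the angles of the $\delta$-faces and $\beta$-faces sum to $2\pi$.

(c) Take $\varepsilon_{ij}=(-1)^{i+j}$, with $a'_{i+1}=a'_i$ for odd $i$ and $b_{j+1}=b_j$ for even $j$. Then each of these faces has two pairs of adjacent supplementary angles. At least $\lfloor m/2\rfloor$ column phases and $\lfloor n/2\rfloor$ row phases remain free.

(d) Take $\varepsilon_{ij}=(-1)^{\lfloor i/2\rfloor}$, $a_i'=(-1)^ii$, and $b_j=(-1)^jj$. If $i\equiv j\pmod 2$, then $a_i+a_{i+1}=L+b_j+b_{j+1}$. So the values $\tau$ at opposite corners of $F_{ij}$ sum to $L$. These corners have equal $\varepsilon$ in a $\delta$-face and different $\varepsilon$ in a $\beta$-face. In both cases, their angles are supplementary, so the face is inscribed in a circle. The phases are pairwise different for small $k$.

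We finally choose the lengths and show that the nets are embedded. As $k\to0$, both $\tau_{ij}$ and $L-\tau_{ij}$ tend to infinity. By~\eqref{eq:tau}, all flat angles tend to $\pi/2$. Give length $1$ to the edges of the first row and the first column, and to the edges from inner to boundary vertices. Take parallelograms as the four corner faces. The remaining lengths are determined face by face and tend to $1$, so the faces are convex for small $k$.

Consider the time $s=L/4$, so that $|s-c|=L/4+O(1)$ for every phase $c$. We have
\[
N'^2=(N^2-1)(1-k^2N^2),\qquad S^2=\frac{N^2-1}{1-k^2N^2}.
\]
The first identity gives $N(x)\le\cosh x$. So $N$ and $S$ are $O(k^{-1/4})$ at $s-c$, and~\eqref{eq:flex} gives $w_h=O(k^{1/4})$. Hence this position tends to the planar square grid and is embedded for small $k$. The estimates are uniform for bounded $a_i'$ and $b_j$.
\end{proof}

\section{Discussion}

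For $3\times3$ nets of the equimodular elliptic type, Corollary~\ref{cor:emb} settles the question of self-intersections in terms of the flat angles. For larger nets, Theorem~\ref{th:imm} settles its local part. Collisions between distant faces depend on the edge lengths, and we exclude them only for the nets of Proposition~\ref{prop:ex}(c) and~(d).

Proposition~\ref{prop:ex}(b) does not conflict with~\cite[Theorem~5]{INSS}, which starts from one position of the whole net. In our example, the obstruction lies in the flat angles: the two subnets cannot flex together from any position.

Theorem~\ref{th:large} restricts the search, proposed in~\cite[Section~7]{GQS}, for nets of this type that approximate given surfaces. Such a net either has boundedly many types of lines in one direction or, away from lines of boundedly many types, has the right angles of Section~\ref{sec:ex}. We have not computed $C$, and we do not classify the nets with few types in one direction, which include those of~\cite{GQS}.

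\section{Conclusion}

An equimodular template flexes exactly when it admits coherent signs, and then each line moves by one shifted pair of Jacobi functions. Its vertices can be kept free of self-intersections exactly when the closing periods are real. Many types of lines in both directions force opposite right angles, and embedded nets of this kind exist in every size. A criterion for distant collisions and the analogous results for Izmestiev's other types remain open.

\end{document}
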